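\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\newcommand{\Dt}{\widetilde{D}}

\begin{document}

\title{\bf Strong Connectivity under a Single Failure:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a digraph with $n$ vertices and $m$ edges. Georgiadis, Italiano and Parotsidis showed that $O(m+n)$ preprocessing time and $O(n)$ space suffice to:
\begin{itemize}
\item give in constant time the number of strongly connected components left by the failure of any one vertex or edge, and their largest and smallest size;
\item list those components in $O(n)$ time;
\item decide in constant time whether a failure separates two given vertices, and list all $k$ separating edges or vertices in $O(k+1)$ time.
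\end{itemize}
We give a short proof of this theorem. The hardest step of the original proof corrects for the components that are found twice, once in $G$ and once in its reverse. We show that the two descriptions of such a component determine their own overlap: it ends at the top vertex of the reverse description. Cutting there gives $O(n)$ pairs, each made of a vertex set and a tree path, that describe every component avoiding a fixed start vertex exactly once per failure. The counting and size queries then become routine computations on trees.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G=(V,E)$ be a directed graph (digraph) with $n\ge 2$ vertices and $m$ edges. Two vertices are \emph{strongly connected} if each has a path to the other. The classes of this relation are the strongly connected components of $G$, which we call \emph{components} for short. A \emph{failure} is a vertex or an edge $f$, and $G\setminus f$ is what remains of $G$ when $f$ is removed. A failure $f\notin\{x,y\}$ \emph{separates} vertices $x$ and $y$ if they lie in different components of $G\setminus f$.

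Computing the components of every $G\setminus f$ from scratch is slow, and storing them takes quadratic space. The main result of Georgiadis, Italiano and Parotsidis~\cite{GIP} is that both costs can be avoided. We work on a RAM and measure space in words.

\begin{theorem}[\cite{GIP}]
\label{thm:main}
In $O(m+n)$ worst-case time we can build an $O(n)$-space data structure that answers the following queries, where $f$ is any vertex or edge of $G$.
\begin{itemize}
\item[(a)] Report all components of $G\setminus f$, in $O(n)$ time.
\item[(b)] Report the number of components of $G\setminus f$, in $O(1)$ time. More generally, report in $O(1)$ time the sum of $\varphi(|C|)$ over these components $C$. Here $\varphi$ is a function, fixed in advance, from the positive integers to an abelian group, and $\varphi$ and the group operations take constant time.
\item[(c)] Report the sizes of the smallest and the largest component of $G\setminus f$, in $O(1)$ time.
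\item[(d)] Test whether $f$ separates two given vertices, in $O(1)$ time.
\item[(e)] Given two strongly connected vertices, report all edges (resp., vertices) that separate them, in $O(k+1)$ time, where $k$ is the number reported.
\end{itemize}
\end{theorem}

\paragraph{Our results.}
We give a much shorter proof of all of Theorem~\ref{thm:main}, for vertices and edges at once. No statement from~\cite{GIP} is assumed. The outside results we use are the classical linear-time algorithms for components, dominator trees, loop nesting trees, nearest common ancestors and set union on a known tree; see Section~\ref{sec:prelim}. The paper~\cite{GIP} also applies its framework to construct a sparse certificate and to list the $2$-edge- and $2$-vertex-connected components. We do not revisit those applications.

\paragraph{Related work.}
Italiano, Laura and Santaroni~\cite{ILS} used the dominator trees of $G$ and of its reverse to find the failures that destroy strong connectivity. Adding the two loop nesting trees, and describing the components as subtrees of them, is the idea of~\cite{GIP}, and we keep it. We also keep their counters on tree paths and their criterion for separating two vertices. Paudel, Georgiadis and Italiano~\cite{PGI} use the same framework to count the strongly connected pairs left by each vertex failure. According to the account in~\cite{GIP}, on which we rely, they already do this without reducing vertices to edges. Later work makes the data structure incremental~\cite{GIPinc}, or uses the results of~\cite{GIP} as a tool for two failures~\cite{GKT,LF}. We know of no earlier simplified proof of the whole theorem.

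\paragraph{Key ideas.}
Fix a start vertex $s$. A component cut off from $s$ by a failure is unreachable from $s$, or unable to reach $s$, or both. Components of the first kind are subtrees of the loop nesting tree, and each of them occurs for a path of failures in the dominator tree. Components of the second kind are described in the same way by the reverse digraph. The difficulty lies in the components of both kinds, which are described twice.

In~\cite[Section 3.2]{GIP} these are counted separately and subtracted. This takes a decomposition of the dominator trees along their common bridges, a further forest built on those bridges, and two batched searches to locate a path of that forest for each loop. Vertex failures are then handled by splitting vertices, transforming all four trees, and modifying the counting algorithms~\cite[Sections 6.2 and 6.3]{GIP}.

None of this is needed here. For each loop we find, by one subtree minimum, the only reverse loop that could be the same set. The failures for which both loops describe the same component form an initial part of the forward path, and \emph{this part ends at the top vertex of the reverse path} (Lemma~\ref{lem:overlap}). Cutting the forward path at that vertex removes all duplicates. That the overlap is an initial part was known for bridges~\cite[Lemma 3.17]{GIP}, and our Lemma~\ref{lem:reversal} is close to that lemma and to~\cite[Lemma 3.15]{GIP}. The new step is to read off its endpoint from the matching reverse loop.

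\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} states the tools and reduces the problem to vertex failures in a strongly connected digraph. Section~\ref{sec:scc} gives the representation of the components and proves parts (a)--(c) of Theorem~\ref{thm:main}. Section~\ref{sec:pairs} proves parts (d) and (e), and Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}

In a rooted tree $F$, a vertex counts as its own ancestor and descendant. We write $F(v)$ for the set of descendants of $v$. If $p$ is a proper ancestor of $v$, the \emph{interval} $F(p,v)$ is the set of vertices strictly between $p$ and $v$. The \emph{top} of a nonempty interval is its vertex closest to the root. Preorder and postorder numbers let us test ancestry, and hence membership in an interval, in constant time. We use two results on a tree with $N$ vertices.
\begin{itemize}
\item After $O(N)$ preprocessing time, nearest common ancestors can be found in $O(1)$ time~\cite{HT}.
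\item Starting with all vertices unmarked, any sequence of $M$ operations ``mark a given non-root vertex'' and ``find the nearest unmarked ancestor of a given vertex'' takes $O(M+N)$ time. This is the static tree set union of Gabow and Tarjan~\cite{GT}.
\end{itemize}

\subsection{Reduction to vertex failures}
\label{sec:reduction}

We first compute the components of $G$ in linear time~\cite{Tar72}. A failure affects only the component that contains it, and an edge between two components affects none. So we build one data structure for each component. To combine the answers, we store the component of each vertex, the sum of $\varphi(|C|)$ over all components, and the two largest and two smallest component sizes. Hence we may assume that $G$ is strongly connected.

Fix a vertex $s$, a spanning tree directed away from $s$, and a spanning tree directed towards $s$. Let $S$ be the set of their edges, so $|S|\le 2n-2$. Removing an edge outside $S$ leaves $G$ strongly connected, so queries about such edges are trivial. We store each edge of the first tree at its head and each edge of the second at its tail. Membership in $S$ can then be tested in constant time.

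Subdivide each edge of $S$ by a new vertex, and call the original vertices \emph{ordinary}. The new digraph is strongly connected and has $O(n)$ vertices and $O(m+n)$ edges. For reachability among ordinary vertices, removing an edge of $S$ from the old digraph is the same as removing its subdividing vertex from the new one. Removing an ordinary vertex has the same effect in both digraphs.

From now on, $G=(V,E)$ is the new digraph and \emph{every failure is a vertex}. The \emph{size} $\|X\|$ of a set $X\subseteq V$ is its number of ordinary vertices. The answers to queries ignore components of size zero.

\subsection{Dominators and loop nesting trees}

A vertex $f$ \emph{dominates} $v$ if it lies on every path from $s$ to $v$. The dominators of $v$ are its ancestors in a tree $D$ rooted at $s$, the \emph{dominator tree}. Every simple path from $s$ to $v$ visits them in their top-down order in $D$. We write $f\prec v$ if $f$ is a proper ancestor of $v$ in $D$, and set $\Dt(f)=\{v: f\prec v\}$. The parent of $v$ in $D$ is $d(v)$. So that an interval can contain $s$, we add a dummy root $d(s)=\bot$, which is not a vertex of $G$.

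Let $T$ be a depth-first search tree of $G$ rooted at $s$. The \emph{loop} of $w$ is the component containing $w$ in the subgraph induced by $T(w)$. There is a tree $H$ on $V$, rooted at $s$, such that $H(w)$ is the loop of $w$ for every $w$. This is the \emph{loop nesting tree}~\cite{Tar76}. The parent of $w\ne s$ in $H$ is $h(w)$. Both $D$ and $H$ can be computed in $O(m+n)$ time~\cite{BGKRTW}.

A superscript $R$ denotes the same object for the reverse digraph $G^R$, with the same start vertex $s$. Reversal does not change components, so each statement below also holds with the two directions exchanged.

The set $\Dt(f)$ consists of the vertices of $G\setminus f$ that have no path from $s$ in $G\setminus f$, and $\Dt^R(f)$ of those that have no path to $s$. This gives our first property.

\begin{property}
\label{prop:dom}
Each of $\Dt(f)$ and $\Dt^R(f)$ is a union of components of $G\setminus f$. The vertices of $G\setminus f$ outside both sets form the component of $s$, or are absent if $f=s$.
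\end{property}

\begin{property}
\label{prop:loop}
If $C\subseteq V$ induces a strongly connected subgraph, and $w$ is the first vertex of $C$ in the preorder of $T$, then $C\subseteq H(w)$.
\end{property}

Indeed, when the search discovers $w$, the rest of $C$ is undiscovered and reachable from $w$ within $C$. Hence $C\subseteq T(w)$, and so $C$ lies in the loop of $w$.

\section{Strongly connected components of $G\setminus f$}
\label{sec:scc}

We start with the components that are unreachable from $s$. Together with Property~\ref{prop:dom}, the next lemma is the structure theorem of~\cite[Theorem 6.7]{GIP}.

\begin{lemma}
\label{lem:subtree}
If $w\in\Dt(f)$, then $H(w)\subseteq\Dt(f)$. The components of $G\setminus f$ inside $\Dt(f)$ are exactly the sets $H(w)$ with $w\in\Dt(f)$ and $h(w)\notin\Dt(f)$.
\end{lemma}

\begin{proof}
Let $w\in\Dt(f)$. Then $f$ is a proper ancestor of $w$ in $T$, so $f\notin H(w)$. As $H(w)$ induces a strongly connected subgraph, it lies in one component of $G\setminus f$, and this component lies in $\Dt(f)$. Conversely, a component $C\subseteq\Dt(f)$ is contained in $H(w)$ for some $w\in C$ by Property~\ref{prop:loop}, and so it equals $H(w)$. Thus the components inside $\Dt(f)$ are the maximal subtrees $H(w)$ inside $\Dt(f)$.
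\end{proof}

The same proof works for an edge $f$, with $\Dt(f)$ read as the set of vertices unreachable from $s$ in $G\setminus f$, because the tail of $f$ is then outside $T(w)$. This gives the edge version~\cite[Theorem 3.7]{GIP}, which we will not need.

Now fix $w\neq s$ and let $f$ vary. By Lemma~\ref{lem:subtree}, $f\prec h(w)$ implies $f\prec w$. So the vertices $f$ with $w\in\Dt(f)$ and $h(w)\notin\Dt(f)$ form the interval
\[
P(w)=D\bigl(d(h(w)),\,w\bigr).
\]

\begin{corollary}
\label{cor:intervals}
The components of $G\setminus f$ inside $\Dt(f)$ are the sets $H(w)$ with $f\in P(w)$. Those inside $\Dt^R(f)$ are the sets $H^R(w)$ with $f\in P^R(w)$.
\end{corollary}

A component inside both $\Dt(f)$ and $\Dt^R(f)$ appears twice in this corollary. We remove its first appearance by shortening the interval $P(w)$.

\begin{lemma}
\label{lem:reversal}
Suppose that $f\prec g\prec x$ and that $f$ separates $g$ and $x$. If $g\prec^R x$, then $g\prec^R f\prec^R x$.
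\end{lemma}

\begin{proof}
A simple path from $s$ to $x$ visits $f$ before $g$, so $g$ reaches $x$ in $G\setminus f$. Since $f$ separates them, every path from $x$ to $g$ contains $f$. Every path from $x$ to $s$ contains $g$, and therefore visits $f$ before it first visits $g$. So $f$ dominates $x$ in $G^R$, and it lies between $g$ and $x$ in $D^R$.
\end{proof}

For $w\ne s$, let $w^*$ be the first vertex of $H(w)$ in the preorder of the \emph{reverse} search tree $T^R$. Note that $w^*\neq s$. The root of a reverse loop is its first vertex in this order, so $H^R(w^*)$ is the only reverse loop that can equal $H(w)$. Define
\[
Q(w)=
\begin{cases}
D(g,w) & \text{if $P^R(w^*)$ is nonempty and its top $g$ belongs to $P(w)$,}\\
P(w) & \text{otherwise.}
\end{cases}
\]

For example, take the cycle $v_1\to v_2\to v_3\to v_4\to x\to v_1$ with the extra edges $s\to v_1$ and $v_3\to s$. Then $H(x)=H^R(x)=\{x\}$ and $x^*=x$. Listed from the top, $P(x)$ is $v_1,v_2,v_3,v_4$ and $P^R(x)$ is $v_3,v_2,v_1$. The cut is made at $g=v_3$ and leaves $Q(x)=\{v_4\}$.

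\begin{lemma}
\label{lem:overlap}
For every $w\neq s$, we have $Q(w)=\{f\in P(w): w\notin\Dt^R(f)\}$.
\end{lemma}

\begin{proof}
Let $f\in P(w)$. Then $f\prec w$, and $C=H(w)$ is a component of $G\setminus f$. Let $g$ be the top of $P^R(w^*)$, if it exists. We must show that $f\prec^R w$ if and only if
\begin{equation}
\label{eq:cut}
\text{$g$ exists,}\qquad g\in P(w),\qquad\text{and}\qquad f=g\ \text{ or }\ f\prec g.
\end{equation}

Suppose that $f\prec^R w$. Then the component $C$ lies inside $\Dt^R(f)$. By Corollary~\ref{cor:intervals}, $C=H^R(w^*)$ and $f\in P^R(w^*)$. Hence $g$ exists, and $C$ is also a component of $G\setminus g$. If $f=g$, then \eqref{eq:cut} holds. Otherwise $g\prec^R f\prec^R w$, and $g$ separates $f$ and $w$ because $f\notin C$. Since $f\prec w$, Lemma~\ref{lem:reversal} applied to $G^R$ gives $f\prec g\prec w$. The interval $P(w)$ contains all vertices between $f$ and $w$, so \eqref{eq:cut} holds.

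Conversely, suppose that \eqref{eq:cut} holds. Then $C$ and $H^R(w^*)$ are components of $G\setminus g$ that share $w^*$. So they are equal, and $g\prec^R w$. If $f=g$, we are done. Otherwise $f\prec g\prec w$, and $f$ separates $g$ and $w$ because $g\notin C$. Lemma~\ref{lem:reversal} gives $f\prec^R w$.
\end{proof}

For each $w\ne s$, we call $(H(w),Q(w))$ a \emph{forward record} and $(H^R(w),P^R(w))$ a \emph{reverse record}. A record is stored in constant space, as $w$ and the upper endpoint of its interval. The next theorem collects what we have shown.

\begin{theorem}
\label{thm:records}
For every vertex $f$, the records whose intervals contain $f$ list the components of $G\setminus f$ that do not contain $s$, each exactly once. Given $D$, $D^R$, $H$, $H^R$ and the preorder of $T^R$, all records can be computed in $O(n)$ time.
\end{theorem}

\begin{proof}
By Property~\ref{prop:dom}, a component avoids $s$ exactly when it lies inside $\Dt^R(f)$ or inside $\Dt(f)\setminus\Dt^R(f)$. The reverse records list the components of the first kind, by Corollary~\ref{cor:intervals}. The forward records list those of the second kind, by the same corollary and Lemma~\ref{lem:overlap}. Distinct vertices of a tree have distinct subtrees, so nothing is repeated.

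We find all vertices $w^*$ by taking subtree minima in one bottom-up pass over $H$. To find the tops, we traverse $D^R$ and keep the current root path in an array indexed by depth. On visiting $v\ne s$, we read the entry that follows $d^R(h^R(v))$. If it is $v$, then $P^R(v)$ is empty; otherwise it is the top of $P^R(v)$. Each $Q(w)$ now takes one membership test.
\end{proof}

The sizes of all record sets are obtained by one bottom-up pass over each of $H$ and $H^R$. Our data structure keeps the four trees, the records, and a constant number of values per vertex, so it takes $O(n)$ space.

\subsection{Finding all components}

Given $f$, we scan the records and output the set of each record whose interval contains $f$. These sets are disjoint subtrees of $H$ or $H^R$, so this takes $O(n)$ time. The remaining vertices of $G\setminus f$, if there are any, form the component of $s$. This proves Theorem~\ref{thm:main}(a).

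\subsection{Counting the components}

Suppose that each record has a value in an abelian group. For every $f$, we want the total value of the records whose intervals contain $f$. Give each vertex of $D$ a counter, initially zero. For a forward record with interval $D(p,w)$, add its value to the counter of $d(w)$ and subtract it from the counter of $p$. This record contributes its value to the sum of the counters in $D(f)$ if $f\in D(p,w)$, and contributes zero otherwise. One bottom-up pass computes all these sums. We do the same in $D^R$ and add the two results.

First give each record the size of its set as its value. Subtracting the total for $f$ from $\|V\setminus\{f\}\|$ gives the size $\sigma(f)$ of the component of $s$ in $G\setminus f$, with $\sigma(s)=0$. Next put $\varphi(0)=0$, and give the record of a set $C$ the value $\varphi(\|C\|)$. Adding $\varphi(\sigma(f))$ to the total for $f$ gives the required sum. Taking $\varphi=1$ on the positive integers counts the components. All answers are tabulated in $O(n)$ time, which proves Theorem~\ref{thm:main}(b).

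\subsection{Finding the smallest and the largest components}

We use the standard method of labelling tree paths in sorted order (compare~\cite{Tar79}). Discard the records of size zero and bucket sort the others by increasing size. Process the forward records in this order, starting with all vertices of $D$ unmarked. For a record with interval $D(p,w)$, repeatedly find the nearest unmarked ancestor of $d(w)$. As long as this ancestor is a proper descendant of $p$, mark it and label it with the size of the record.

In the end, the label of $f$ is the least size of a remaining forward record whose interval contains $f$, if there is one. Every find, apart from one per record, marks a new vertex, so the total time is $O(n)$ by~\cite{GT}. We do the same in $D^R$. The smallest component size for $f$ is the minimum of its at most two labels and, if $f\ne s$, of $\sigma(f)$. Sorting by decreasing size and taking maxima gives the largest size. This proves Theorem~\ref{thm:main}(c).

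\section{Pairwise connectivity queries}
\label{sec:pairs}

These queries need only Lemma~\ref{lem:subtree}. The criterion below is that of~\cite[Lemmata 5.1 and 8.1]{GIP}, written in terms of intervals.

\begin{lemma}
\label{lem:pairs}
Let $z$ and $z^R$ be the nearest common ancestors of $x$ and $y$ in $H$ and $H^R$, respectively. A vertex $f\notin\{x,y\}$ separates $x$ and $y$ if and only if it lies in one of the intervals
\[
D(d(z),x),\qquad D(d(z),y),\qquad D^R(d^R(z^R),x),\qquad D^R(d^R(z^R),y).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:subtree}, every proper dominator of $z$ properly dominates $x$ and $y$. So the first two intervals are well defined, and $f$ lies in one of them exactly when $\Dt(f)$ contains $x$ or $y$ but not $z$. Suppose that $\Dt(f)$ contains $x$ or $y$. By the same lemma, $x$ and $y$ share a component of $G\setminus f$ exactly when $\Dt(f)$ contains a common ancestor of theirs in $H$, that is, when it contains $z$. The same holds in the reverse direction. Finally, if neither $\Dt(f)$ nor $\Dt^R(f)$ contains $x$ or $y$, then $f$ lies in none of the intervals, and both $x$ and $y$ are in the component of $s$.
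\end{proof}

Thus a query of type (d) takes two nearest common ancestor queries and four membership tests.

For queries of type (e), each vertex stores its nearest ordinary proper ancestor and its nearest subdividing proper ancestor, in both $D$ and $D^R$. With these pointers we climb the four intervals in turn and visit only vertices of the requested kind. We report each visited vertex unless it is $x$ or $y$ or belongs to an earlier interval. At most $k+2$ vertices are visited in each interval, so the time is $O(k+1)$. This completes the proof of Theorem~\ref{thm:main}. \qed

\medskip
If we stop at the first reported vertex, the time is $O(1)$. By Menger's theorem, this also tests in constant time whether two vertices are $2$-edge-connected or $2$-vertex-connected, and supplies a separating edge or vertex if they are not, as in~\cite[Theorems 5.2 and 8.2]{GIP}.

\section{Conclusions}
\label{sec:concl}

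The proof rests on two facts. A loop is a component unreachable from $s$ for an interval of failures in the dominator tree. When a reverse loop describes the same component, the overlap of the two intervals ends at the top of the reverse one. Once the overlap is cut away, no component is counted twice, and the same records serve for listing, counting and extremal sizes.

Theorem~\ref{thm:main} cannot be proved without, in effect, finding dominators. Add an edge from every vertex of a flow graph to its start vertex $s$. Then a vertex $f\notin\{s,x\}$ separates $s$ and $x$ exactly when it dominates $x$. It would be interesting to know whether the loop nesting trees, on the other hand, can be replaced by something more elementary.

\begin{thebibliography}{99}

\bibitem{BGKRTW}
A.~L. Buchsbaum, L.~Georgiadis, H.~Kaplan, A.~Rogers, R.~E. Tarjan, and J.~R. Westbrook.
Linear-time algorithms for dominators and other path-evaluation problems.
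\emph{SIAM J. Comput.}, 38(4):1533--1573, 2008.

\bibitem{GT}
H.~N. Gabow and R.~E. Tarjan.
A linear-time algorithm for a special case of disjoint set union.
\emph{J. Comput. Syst. Sci.}, 30(2):209--221, 1985.

\bibitem{GIPinc}
L.~Georgiadis, G.~F. Italiano, and N.~Parotsidis.
Incremental strong connectivity and 2-connectivity in directed graphs.
In \emph{Proc. LATIN}, 2018. arXiv:1802.10189.

\bibitem{GIP}
L.~Georgiadis, G.~F. Italiano, and N.~Parotsidis.
Strong connectivity in directed graphs under failures, with applications.
\emph{SIAM J. Comput.}, 49(5):865--926, 2020. Statement numbers refer to arXiv:1511.02913.

\bibitem{GKT}
L.~Georgiadis, E.~Kosinas, and D.~Tsokaktsis.
2-fault-tolerant strong connectivity oracles.
arXiv:2311.00854, 2023.

\bibitem{HT}
D.~Harel and R.~E. Tarjan.
Fast algorithms for finding nearest common ancestors.
\emph{SIAM J. Comput.}, 13(2):338--355, 1984.

\bibitem{ILS}
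G.~F. Italiano, L.~Laura, and F.~Santaroni.
Finding strong bridges and strong articulation points in linear time.
\emph{Theoret. Comput. Sci.}, 447:74--84, 2012.

\bibitem{LF}
W.~Lee and C.~Fan.
Optimal-size strong connectivity preservers under two edge failures in subcubic time.
arXiv:2611.16313, 2026.

\bibitem{PGI}
N.~Paudel, L.~Georgiadis, and G.~F. Italiano.
Computing critical nodes in directed graphs.
\emph{ACM J. Exp. Algorithmics}, 23, 2018.

\bibitem{Tar72}
R.~E. Tarjan.
Depth-first search and linear graph algorithms.
\emph{SIAM J. Comput.}, 1(2):146--160, 1972.

\bibitem{Tar76}
R.~E. Tarjan.
Edge-disjoint spanning trees and depth-first search.
\emph{Acta Inform.}, 6(2):171--185, 1976.

\bibitem{Tar79}
R.~E. Tarjan.
Applications of path compression on balanced trees.
\emph{J. ACM}, 26(4):690--715, 1979.

\end{thebibliography}

\end{document}
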